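# Lifetimes of transient localization in a diatomic nonlinear chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepri and Piazza proposed that transient localization in the thermal diatomic Lennard-Jones chain has two origins: gap breathers, and the driving of light particles by slow heavy ones. We prove that both mechanisms exist and act on widely separated time scales. The results hold for the Hamiltonian dynamics with the full potential, uniformly in the number of particles. Let $\varepsilon^2$ be the mass ratio and $\theta$ the temperature. Driven bursts occur on the time scale $1/\varepsilon$, and we compute their rate exactly as $\varepsilon\to0$, at any temperature. Thermal breathers with a badly approximable frequency ratio survive at least for a time $\varepsilon^{-1}\exp[c\min(\theta^{-1/5},\varepsilon^{-1/2})]$, and nearly the same exponents hold for almost every small amplitude. We also derive slow equations with error bounds. They show that the action of each light particle is conserved for times $t\ll\varepsilon^{-2}/|\ln\varepsilon|$, even through separatrix crossings.

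## 1. Introduction

How long vibrational energy can stay at one site of a thermal lattice matters for heat transport and slow relaxation in anharmonic solids. Nonlinear lattices support discrete breathers, which are localized periodic motions whose frequency avoids the phonon bands [2]. They exist in alternating-mass chains when the masses are very different [3]. At finite temperature, simulations show bursts of local energy of finite duration [4,5]. Breathers planted in a thermal background can last for times that grow exponentially with their size [6,7].

Lepri and Piazza [1] argued that the bursts of the diatomic Lennard-Jones chain are of two kinds. Some are thermally excited gap breathers, and others are produced by the slow motion of the heavy particles. Their evidence consists of simulations and a formal expansion for weak nonlinearity, closed by discarding several terms. It gives no error estimate, burst rate or breather lifetime.

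The available rigorous results concern other regimes or other observables. Breathers of weakly coupled oscillators are stable for exponentially long times under perturbations of finite total energy [8]. At small total energy, the optical branch of a diatomic chain keeps its energy for exponentially long times [9,10]. At finite energy density, Maiocchi [11] proved that the total optical energy of a diatomic Fermi–Pasta–Ulam chain is frozen for times $\theta^{-S/2}$, with $S=\lfloor\sqrt{M/m}/2\rfloor$; see also the survey [12]. This does not tell whether energy stays at a given site. Local results exist for weakly coupled rotor and nonlinear Schrödinger chains [13]. Averaging is known for a heavy piston among finitely many light particles [14], and for nondegenerate separatrix crossings in finite dimension [15].

In this work we establish both mechanisms at the level of a single site of an arbitrarily long chain. To our knowledge, Theorem 2 below is the first lifetime bound for a breather in a thermal diatomic chain. Estimating errors on average over an invariant measure is an idea of Kasuga [16], used in the thermodynamic limit by Carati [17]. Our normal form follows Neishtadt's iteration [18], with norms on vector fields as in [19] and Rüssmann's small-divisor estimate [20].

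Section 2 defines the model and Section 3 describes the limit of immobile heavy particles. Section 4 gives the results on bursts and breathers, and Section 5 the effective equations. The proofs are in the Appendix.

## 2. The diatomic Lennard-Jones chain

A ring carries $N\ge3$ light particles of mass $m=1$ at positions $x_n$. They alternate with $N$ heavy particles of mass $M=\varepsilon^{-2}$ at positions $X_n$, where $X_{n-1}<x_n<X_n$ and $\varepsilon\le1/2$. As in [1], neighbors interact through

$$V(z)=\tfrac1{12}\left(z^{-12}-2z^{-6}+1\right).$$

Introduce the bond lengths $a_n=x_n-X_{n-1}$ and $b_n=X_n-x_n$, and write the velocities as $\dot x_n=v_n$ and $\dot X_n=\varepsilon P_n$. The equations of motion are

$$
\begin{aligned}
\dot a_n&=v_n-\varepsilon P_{n-1}, &\dot v_n&=V'(b_n)-V'(a_n),\\
\dot b_n&=\varepsilon P_n-v_n, &\dot P_n&=\varepsilon\,[V'(a_{n+1})-V'(b_n)].
\end{aligned}\tag{1}
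$$

Each light particle moves in a *cage* of width $r_n=a_n+b_n$, at a distance $y_n=(a_n-b_n)/2$ from its center. The energy of the cage is

$$h_n=\tfrac12v_n^2+W(y_n,r_n),\qquad W(y,r)=V(r/2+y)+V(r/2-y).$$

We use the Gibbs measure at temperature $\theta=1/\beta$ and pressure $p>0$,

$$d\mu\propto\prod_n e^{-\beta(P_n^2/2+h_n+pr_n)}\,da_n\,db_n\,dv_n\,dP_n ,\tag{2}$$

and denote its averages by $\langle\cdot\rangle$. It is invariant, because (1) conserves phase volume, energy and total length. It is a product measure and does not depend on $\varepsilon$. At low temperature, the unit density used in [1] corresponds to $p\simeq 21\theta/2$.

## 3. Frozen-cage approximation

For $\varepsilon=0$ the cages are rigid and independent. The potential $W(\cdot,r)$ has one well for $r\le2(13/7)^{1/6}$, and two symmetric wells for larger $r$ (Appendix A.1). We define the action by the area of the whole sublevel set, counting both wells:

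$$I(h,r)=\frac1{2\pi}\,\mathrm{area}\{(y,v):\tfrac12v^2+W(y,r)\le h\}.\tag{3}$$

Let $E(I,r)$ be its inverse in $h$, and put

$$F=\partial_rE,\qquad \mathcal H(I,r)=E(I,r)+pr .$$

The function $F$ is the time average of the tension in either bond. Under (2), the pair $(I_n,r_n)$ has density $Z^{-1}e^{-\beta\mathcal H}$, where $Z=\iint e^{-\beta\mathcal H}\,dI\,dr$.

Fix $p_0>0$ and let $0\le p\le p_0$. The function $V(z)+pz$ has a nondegenerate global minimum at a point $s_p\le1$. Put $\Omega_0=\sqrt{2V''(s_p)}$. The acoustic band is then $[0,\varepsilon\Omega_0]$ and the optical band is $[\Omega_0,\Omega_0\sqrt{1+\varepsilon^2}]$. Near $(0,2s_p)$ the function $E$ is analytic, with the usual anharmonic expansion

$$E=2V+\sqrt{2V''}\,I+\frac{V''''}{16V''}\,I^2+O(I^3),\tag{4}$$

where $V$ and its derivatives are evaluated at $r/2$.

Now define $\mathcal G(I)=\min_r\mathcal H(I,r)$. There is $\bar I>0$ such that, for $I\le2\bar I$, the minimum is attained at a single point $r_*(I)$, and

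$$\mathcal H(I,r)\ge\mathcal G(I)+c\min\{(r-r_*)^2,1\}.\tag{5}$$

Near $r=2s_p$ this follows from the implicit function theorem. Elsewhere $\mathcal H(I,r)\ge\mathcal H(0,r)$ exceeds $\mathcal G(0)$ by a fixed amount.

The point $(I,r_*)$ describes a breather at $\varepsilon=0$: one particle oscillates in a cage that has expanded until $F=-p$. Its frequency is $\Omega_*=\mathcal G'(I)$. From (4),

$$\mathcal G'(0)=\Omega_0,\qquad \mathcal G''(0)=\frac{V''V''''-2V'''^2}{8V''^2}=-\frac{30758-15106s_p^6+2744s_p^{12}}{8s_p^{30}\,V''(s_p)^2}<0 .$$

After reducing $\bar I$, the frequency $\Omega_*$ therefore decreases strictly from the optical band edge into the gap, and stays above $\Omega_0/2$.

## 4. Transient localization

We first count the driven bursts. Let $B(h,r)$ be a $C^2$ function whose first and second derivatives are polynomially bounded. Examples are the energy $h$ and the width $r$ of a cage.

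A *burst* is a passage of $B(h_n,r_n)$ from a value at most $e$ to a value at least $e+\lambda$. The small margin $\lambda$ discards recrossings caused by the fast oscillation. Let $\mathcal N$ be the number of bursts during $0\le t\le T/\varepsilon$.

**Theorem 1.** *For all $\theta,p,T>0$ and almost every threshold $e$,*

$$\lim_{\lambda\to0}\ \limsup_{\varepsilon\to0}\ \sup_N\left|\frac{\langle\mathcal N\rangle}{T}-\nu(e)\right|=0,\qquad \nu(e)=\sqrt{\frac\theta\pi}\,\big\langle\,|B_hF+B_r|\,\delta(B-e)\big\rangle .\tag{6}$$

This is a level-crossing formula of Rice's type [21], in which the velocity is the averaged one. For energy bursts it reduces to a quadrature,

$$\nu(e)=\sqrt{\frac\theta\pi}\,\frac{e^{-\beta e}}{Z}\int|\partial_rI(e,r)|\,e^{-\beta pr}\,dr .\tag{7}$$

The mean time spent above threshold per burst is $t_B=\mu(B>e)/(\varepsilon\nu(e))$. It is thus proportional to $\sqrt{M/m}$ at every temperature.

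These expressions become elementary when $\theta\to0$ with $p/\theta$ and $x=e/\theta$ fixed. To leading order $E=k(r-2)^2/4+\Omega_0I$, with $k=6$, and the total variation of $I(e,\cdot)$ is $2e/\Omega_0$. Laplace's method gives

$$\nu\simeq\frac{\sqrt k}{\pi}\,xe^{-x},\qquad t_B\simeq2\sqrt\pi\,\frac{e^x\,\Gamma(3/2,x)}{x}\sqrt{\frac Mk}.\tag{8}$$

We now turn to breathers. They are selected by conditioning the equilibrium state on a finite action at one site, say $n=0$. Write $w_n=h_n+pr_n-\mathcal G(0)\ge0$ for the excess enthalpy of cage $n$.

**Theorem 2.** *Fix $p_0>0$, $\underline I\in(0,\bar I)$, $\gamma\in(0,1)$ and $\tau\ge1$. There are constants $A,c,\delta_0>0$ with the following property. Let $\theta\le p\le p_0$, and let $I_*\in[\underline I,\bar I]$ be such that $\omega=\Omega_*(I_*)/\Omega_0$ satisfies*

$$|j\omega+l|\ge\gamma j^{-\tau}\qquad\text{for all integers } j\ge1,\ l.\tag{9}$$

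*Put*

$$\delta=\max\{\theta^{(\tau+1)/(2\tau+3)},A\varepsilon\},\qquad\Lambda=\delta^{-1/(\tau+1)},$$

*and assume $\delta\le\delta_0$. Draw the initial state from $\mu$ conditioned on $I_0\ge I_*$. Then, for every $N$, with probability at least $1-e^{-c\Lambda}$,*

$$|I_0(t)-I_*|\le\delta^2,\qquad|r_0(t)-r_*(I_*)|\le\delta\qquad\text{for all }0\le t\le\varepsilon^{-1}e^{c\Lambda}.\tag{10}$$

*During this time, all other cages and all heavy particles within distance $c\Lambda$ satisfy $w_n\le\delta^2$ and $P_n^2\le\delta^2$.*

The excitation thus keeps its site and a finite energy, while its surroundings stay cold. Its frequency remains in the gap, within $O(\delta)$ of $\Omega_*$. No relation between the two small parameters $\varepsilon$ and $\theta$ is needed.

Since $\mathcal G''\neq0$, almost every $I_*$ satisfies (9) for any given $\tau>1$ and some $\gamma$. A dense set of values satisfies it with $\tau=1$. For these the lifetime is at least

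$$\sqrt{M/m}\;\exp\!\big[c\min\{\theta^{-1/5},(M/m)^{1/4}\}\big].\tag{11}$$

Up to powers of $\theta$, the probability of the conditioning event is $e^{-\beta[\mathcal G(I_*)-\mathcal G(0)]}$, as follows from (25) and (26) below. A long chain therefore contains a finite density of such breathers.

## 5. Effective dynamics

The driven bursts are described by a closed system in the slow time $T=\varepsilon t$:

$$\frac{dI_n}{dT}=0,\qquad\frac{dr_n}{dT}=P_n-P_{n-1},\qquad\frac{dP_n}{dT}=F(I_{n+1},r_{n+1})-F(I_n,r_n).\tag{12}$$

This is a chain of heavy particles joined by the springs $E(I_n,\cdot)$, in which the actions play the role of quenched disorder. The second equation is exact. The other two hold in the following sense, where $F_n=F(I_n,r_n)$ is evaluated along the true motion.

**Theorem 3.** *For all $\theta,p>0$ there is $C$, independent of $N$, $\varepsilon$ and $t$, such that*

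$$\Big\langle\sup_{0\le t'\le t}|I_n(t')-I_n(0)|\Big\rangle\le C\varepsilon|\ln\varepsilon|\,(1+\varepsilon t),\tag{13}$$

$$\Big\langle\sup_{0\le t'\le t}\Big|P_n(t')-P_n(0)-\varepsilon\int_0^{t'}(F_{n+1}-F_n)\,dt''\Big|\Big\rangle\le C\varepsilon\,(1+\varepsilon t).\tag{14}$$

Neither the temperature nor the nonlinearity is assumed small. The estimates include separatrix crossings, tangential ones among them, and passages through the point where the double well is born.

Theorem 3 also corrects the single-particle model of [1]. There the stretch of the cage acts as a gain or loss rate, so that the amplitude depends on its time integral. That term arises from replacing a second derivative by a first one at the end of the expansion, and it has no counterpart in (12). For $t\ll\varepsilon^{-2}/|\ln\varepsilon|$ we have instead, in probability,

$$h_n(t)=E\big(I_n(0),r_n(t)\big)+o(1).$$

The driving is therefore reversible. Stretching a cage near equilibrium lowers its small-oscillation frequency $\sqrt{2V''(r/2)}$ into the gap. When the cage recovers its width, the original energy and frequency return.

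This gives a criterion for separating short and long events at any temperature. For $e<1/12$, let $I_e=\max_rI(e,r)$, which is finite. By (13), a particle that starts with $I_n>I_e$ stays above the energy $e$ for times $t\ll\varepsilon^{-2}/|\ln\varepsilon|$, with probability tending to one. Only particles with $I_n\le I_e$ contribute to (7). In the regime of (8), the long-lived group is a fraction $e^{-x}$ of all cages. The fraction above threshold at a given instant is $\Gamma(3/2,x)/\Gamma(3/2)$.

## 6. Conclusions

Both mechanisms proposed in [1] are present in the Hamiltonian chain, whatever its length. Driven bursts leave the action unchanged, last a time of order $\sqrt{M/m}$, and occur at the rate (6). Nonresonant breathers carry a finite action, and at low temperature they outlive the bursts by a stretched-exponential factor. A frequency in the gap is thus not enough to identify a breather, whereas the action (3) distinguishes the two cases.

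The lifetimes in (11) and (13) are lower bounds, and we do not prove that they are optimal. The constants have not been evaluated, so the theorems make no quantitative claim about the moderate mass ratios simulated in [1]. Theorem 3 bounds the residuals in (12), rather than the distance between individual solutions of (1) and (12).

## Appendix

The constants $C,c$ never depend on $N$ or $\varepsilon$. In A.1–A.3 they may depend on $\theta$ and $p$. There, $Q$ denotes a function $C(1+h+r)^C$ with integer $C$, which may change from line to line. All its moments are finite.

### A.1 Motion in a frozen cage

The generator of (1) is $L_0+\varepsilon L_1$, where $L_0$ generates the frozen motion and

$$L_1=\sum_nP_n\partial_{b_n}-P_{n-1}\partial_{a_n}+[V'(a_{n+1})-V'(b_n)]\,\partial_{P_n}.$$

We first determine the shape of $W$. For $y\ge0$ put

$$s=r/2,\qquad\zeta=y/s,\qquad u=a^{-6}+b^{-6},\qquad U_j=(1-\zeta)^{-j}-(1+\zeta)^{-j}.$$

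At fixed $r$, differentiation gives

$$\partial_yu=6s^{-7}U_7\ge84s^{-8}y,\qquad\partial_u^2W=\frac{U_{13}'U_7-U_{13}U_7'}{36\,U_7^3}.\tag{15}$$

We have $U_j=2\sum_{i\ \rm odd}\binom{j+i-1}{i}\zeta^i$, and the ratio of the coefficients of $U_{13}$ and $U_7$ increases strictly with $i$. The numerator in (15) is therefore a series with nonnegative coefficients, starting with a positive multiple of $\zeta^3$. So $\partial_u^2W$ is a positive continuous function of $\zeta\in[0,1)$ alone. It tends to $1/6$ as $\zeta\to1$, and hence $\partial_u^2W\ge c$ for all $r$.

Since $u$ increases with $|y|$, the cage has either one well or two symmetric wells. The second case occurs exactly when $V''(r/2)<0$.

Define the distance to the critical energies,

$$d=\min\{|h-W(0,r)|,\ h-\min_yW\}.$$

Integrating first over $v$ gives $\mu(d\le x)\le C\sqrt x$. For $d>0$ the frozen motion is periodic, with simple turning points, and $|y|$ sweeps an interval $[y_-,y_+]$. Write $dt=dy/\sqrt{2(h-W)}$ on this interval. Then

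$$I_h=\frac2\pi\int dt,\qquad I_r=-I_hF,\qquad F=\frac{\int W_r\,dt}{\int dt}.$$

Introduce the correctors

$$\chi=-\operatorname{sgn}(yv)\int_{|y|}^{y_+}(W_r-F)\,dt,\qquad\chi^\pm=\chi\pm\frac v2 .$$

The function $\chi$ is the time integral of $W_r-F$ from an outer turning point. That integral vanishes over $[y_-,y_+]$, so $\chi$ is single-valued and smooth for $d>0$. Using $L_0v=-W_y$ we find

$$L_0\chi^+=V'(b)-F,\qquad L_0\chi^-=V'(a)-F.\tag{16}$$

**Lemma 1.** *For $d>0$,*

$$|F|+|\chi^\pm|+|L_0\chi^\pm|\le Q,\qquad I_h\,(|\chi^\pm|+|L_0\chi^\pm|)\le Q\ln(2+1/d).$$

*Proof.* Since $V(s-y_+)\le h$, the derivatives of $V$ that we use are bounded by $Q$ for $|y|\le y_+$. The function $h-W$ is uniformly concave in $u$ and nonnegative at $u_\pm=u(y_\pm)$. Hence $h-W\ge c(u-u_-)(u_+-u)$, and (15) gives

$$dt\le\frac{Q\,dy}{\sqrt{(y^2-y_-^2)(y_+^2-y^2)}}.\tag{17}$$

In particular $\int y\,dt\le Q$. As $W_r$ is even in $y$,

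$$|\chi|\le2\int|W_r(y,r)-W_r(0,r)|\,dt\le Q\int y^2dt\le Qy_+ .$$

The bound $|W_y|\le Q|y|$ gives $|v|\le Qy_+$. Also, $V'(a)$, $V'(b)$ and $F$ are all within $Qy_+$ of $V'(s)$. Since $y_+\le r$, it remains only to show that

$$y_+\int dt\le Q\ln(2+1/d).$$

If $y_->0$, then $d\le W(0,r)-W(y_-,r)\le Qy_-$. The elliptic integral in (17) is at most $C[1+\ln(y_+/y_-)]/y_+$, which proves the claim.

If $y_-=0$, put $d_0=h-W(0,r)\ge d$ and $y_1=\min(d_0,1)/(2Q)$, where $Q\ge1$ bounds $|W_y|$. Then $y_1\le y_+/2$. On $[0,y_1]$ we have $h-W\ge d_0/2$, so this interval contributes at most $1$ to $\int dt$. By (17), the rest contributes at most $Q\ln(2y_+/y_1)/y_+$. ∎

For $0<\eta\le1/2$ define the cutoff $\kappa=\min\{1,(d/\eta-1)^+\}$. It depends only on $(h,r)$, so $L_0\kappa=0$.

**Lemma 2.** *For $\partial=\partial_a$ or $\partial_b$, and any weight $Q$, uniformly in $\eta$,*

$$\langle Q\,|\partial(\kappa\chi^\pm)|\rangle\le C,\qquad\langle Q\,|\partial(\kappa I_h\chi^\pm)|\rangle\le C|\ln\eta|.$$

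*Proof.* We use two published facts.

(a) A convergent integral of a semialgebraic function, viewed as a function of its parameters, is a polynomial in globally subanalytic functions and their logarithms ([22]; see also [23]). It is therefore definable in the structure $\mathbb R_{\rm an,exp}$.

(b) This structure is o-minimal [24]. Consequently, for a definable family of functions of one variable, there is $n_0$ such that every member is piecewise monotone with at most $n_0$ pieces [25].

Let $G$ be $\kappa\chi^\pm$ or $\kappa I_h\chi^\pm$, and let $M_\eta$ be $1$ or $|\ln\eta|$ respectively. By Lemma 1, $|G|\le M_\eta Q_1$ for some weight $Q_1$. Because $V$ is rational, (a) shows that $G/Q_1$ is definable jointly in $(a,b,v,\eta)$. By (b),

$$\int|\partial_a(G/Q_1)|\,da\le2n_0M_\eta\qquad\text{for all }b,v,\eta .$$

Now $|\partial_aG|\le Q_1|\partial_a(G/Q_1)|+M_\eta|\partial_aQ_1|$, and $QQ_1e^{-\beta(h+pr)}\le Ce^{-c(v^2+b)}$. Integration over $b$ and $v$ proves the claim. The case of $\partial_b$ is identical. ∎

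### A.2 Proof of Theorem 3

Take $\eta=\varepsilon^4$, and put

$$D=P_n-P_{n-1},\qquad\Xi=\chi_n^+P_n-\chi_n^-P_{n-1}.$$

For a function $\Psi(h_n,r_n)$, equations (1) and (16) give

$$\dot\Psi=\varepsilon(\Psi_hF+\Psi_r)D+\varepsilon\Psi_hL_0\Xi .$$

It follows that

$$\frac d{dt}\big(\Psi-\varepsilon\kappa\Psi_h\Xi\big)=\varepsilon(\Psi_hF+\Psi_r)D+\mathcal R,\tag{18}$$

$$\mathcal R=\varepsilon(1-\kappa)\Psi_hL_0\Xi-\varepsilon^2L_1(\kappa\Psi_h\Xi).$$

Choose $\Psi=I$, so that the first term on the right of (18) vanishes. By Lemma 1 and the bound on $\mu(d\le x)$, the function $I_hL_0\Xi$ is square integrable. The Cauchy–Schwarz inequality then bounds the mean modulus of the first term of $\mathcal R$ by $C\varepsilon\eta^{1/4}=C\varepsilon^2$. The $P_j$ are independent of the cages, so Lemmas 1 and 2 bound the second term by $C\varepsilon^2|\ln\varepsilon|$. Thus

$$\langle|\mathcal R|\rangle\le C\varepsilon^2|\ln\varepsilon|.$$

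Equation (18) can be integrated along almost every trajectory. Indeed, the cut-off term is locally Lipschitz. The action is continuous and has an integrable time derivative. It is smooth except when $d=0$, which happens at isolated times because trajectories are analytic.

To control the corrector, note that $|\kappa I_h\Xi|\le|\ln\varepsilon|\,Q_2$, where $Q_2=Q\,(1+P_{n-1}^2+P_n^2)$. Since $L_0Q_2=0$, the invariance of $\mu$ gives

$$\Big\langle\sup_{t'\le t}Q_2\Big\rangle\le\langle Q_2\rangle+\varepsilon t\langle|L_1Q_2|\rangle\le C(1+\varepsilon t).$$

Integrating (18) and using invariance once more proves (13).

For (14), write

$$\dot P_n=\varepsilon(F_{n+1}-F_n)+\varepsilon L_0(\chi^-_{n+1}-\chi^+_n),$$

and repeat the argument with the corrector $\varepsilon(\kappa_{n+1}\chi^-_{n+1}-\kappa_n\chi^+_n)$. Only the bounds without logarithms in Lemmas 1 and 2 are needed. ∎

Those same bounds show that $\langle|\mathcal R|\rangle\le C_\Psi\varepsilon^2$ in (18) whenever $\Psi$ is $C^2$ with polynomially bounded derivatives.

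### A.3 Proof of Theorem 1

Put $B'=(B_hF+B_r)D$. The variable $D$ is Gaussian with variance $2\theta$ and is independent of the cage. Hence $\nu$ is the density of the measure $\langle(B')^+;B\in de\rangle$. This measure is absolutely continuous, because $\nabla B\ne0$ wherever $B'\ne0$.

*Upper bound.* Let $\psi$ be smooth and nondecreasing. Take it equal to $0$ below $e$ and to $1$ above $e+\lambda$, with $\psi'\le(1+\lambda)/\lambda$. Apply (18) to $\Psi=\psi(B)$.

The corrector vanishes at both ends of a burst, so each burst increases $\Psi-\varepsilon\kappa\Psi_h\Xi$ by one. Therefore

$$\frac{\langle\mathcal N\rangle}T\le\langle\psi'(B)(B')^+\rangle+C_\lambda\varepsilon\le\frac{1+\lambda}\lambda\int_e^{e+\lambda}\nu+C_\lambda\varepsilon .$$

This is the required bound at every Lebesgue point of $\nu$.

*Lower bound.* Divide the slow time into intervals of length $\Delta$. By invariance,

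$$\langle\mathcal N\rangle\ge\lfloor T/\Delta\rfloor\,\Pi,\qquad\Pi=\mu\big(B(0)\le e,\ B(\Delta/\varepsilon)\ge e+\lambda\big).$$

Define

$$\mathcal E=P_{n-1}^2+P_n^2+\sum_{|j-n|\le1}(h_j+r_j),\qquad\mathcal K_R=\{\mathcal E\le R,\ d_n\ge1/R\}.$$

Since $L_0\mathcal E=0$, the probability that $\mathcal E$ climbs from $R$ to $R+1$ within one interval is at most $\Delta\sigma_R$. Here $\sigma_R=\sup_N\langle|L_1\mathcal E|;\mathcal E\ge R\rangle$ tends to zero as $R\to\infty$.

If this climb does not occur, an orbit starting in $\mathcal K_R$ changes $h_n$, $r_n$ and $D$ by at most $C_R\Delta$. Given $\alpha>0$, it then changes $B'$ by at most $\alpha$, provided $\Delta$ is small. By (18), the increment of $B$ equals $\int_0^\Delta B'\,dT$ up to an error of mean modulus $O(\varepsilon)$. Hence, uniformly in $N$,

$$\liminf_{\lambda\to0}\liminf_{\varepsilon\to0}\Pi\ge\mu\big(\mathcal K_R,\ 0\le e-B<\Delta(B'-\alpha)\big)-\Delta\sigma_R .$$

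Split the bounded range of $B'$ on $\mathcal K_R$ into intervals of length $\alpha$, and apply Lebesgue's differentiation theorem to each. For almost every $e$, the first term on the right, divided by $\Delta$, has a lower limit as $\Delta\to0$ of at least

$$\big\langle(B'-2\alpha)^+\,\delta(B-e);\mathcal K_R\big\rangle .$$

These densities increase to $\nu(e)$ almost everywhere along sequences $\alpha\to0$, $R\to\infty$. ∎

### A.4 Local normal form

From now on the constants depend only on $p_0,\underline I,\gamma,\tau$. In this subsection we use only $\varepsilon\le\delta\ll1$, so they do not depend on $A\ge1$.

Near $(I_*,r_*)$, cage $0$ has analytic action–angle variables $(I,\phi)$ that depend on $r_0$. At fixed $r_0$ the form $v_0\,dy_0-I\,d\phi$ is exact. When $r_0$ also varies, we therefore have

$$v_0\,dy_0=I\,d\phi+q\,dr_0+\text{(exact form)},$$

with $q(I,\phi,r_0)$ analytic and periodic in $\phi$. Put

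$$g_n=\tfrac12(v_n+v_{n+1})+q\,(\delta_{n,0}-\delta_{n,-1}),\qquad\hat P_n=P_n+\varepsilon g_n .$$

Up to an exact form, the Liouville form $\sum(v_n\,dx_n+\varepsilon^{-1}P_n\,dX_n)$ becomes

$$I\,d\phi+\sum_{n\ne0}v_n\,dy_n+\varepsilon^{-1}\sum_n\hat P_n\,dX_n .$$

We use the coordinates $\phi$, $J=I-I_*$, $\rho_0=r_0-r_*$ and $\hat P_n$, together with

$$\rho_n=r_n-2s_p,\qquad z_n,\bar z_n=\frac{\Omega_0y_n\pm\mathrm iv_n}{\sqrt{2\Omega_0}}\qquad(n\ne0).$$

The Poisson brackets are constant, with $\{\rho_n,\hat P_j\}=\varepsilon(\delta_{n,j}-\delta_{n-1,j})$. The total length commutes with every function, so the motion is generated by the enthalpy

$$H=\mathcal H(I_*+J,r_*+\rho_0)+\sum_{n\ne0}(h_n+pr_n)+\frac12\sum_n(\hat P_n-\varepsilon g_n)^2 .$$

Split it as

$$H=H_0+\mathcal Z+f,\qquad H_0=\Omega_*J+\Omega_0\sum_{n\ne0}z_n\bar z_n,\tag{19}$$

where $\mathcal Z$ is independent of $\phi$ and $f$ has zero mean in $\phi$. The function $f$ involves only the sites $|n|\le1$.

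Let $\mathcal D_\sigma$ be the complex domain where $|\operatorname{Im}\phi|<\sigma c_0$ and every other coordinate has modulus less than $\sigma\delta$. Choose $c_0$ so that $H$ is analytic on $\mathcal D_5$. For a Hamiltonian vector field, divide the $\phi$ component by $c_0$ and the others by $\delta$. Let $\|\cdot\|_\sigma$ be the supremum over $\mathcal D_\sigma$ of the largest resulting component.

On $\mathcal D_4$ we have $P_n=O(\delta)$. Also $\partial H/\partial\rho_n=O(\delta)$, because $\partial_r\mathcal H(I_*,r_*)=0$ and $V'(s_p)=-p$. Hamilton's equations give

$$\dot\phi-\Omega_*=O(\delta),\qquad\dot z_n+\mathrm i\Omega_0z_n=O(\delta^2),\qquad\dot J,\ \dot\rho_n,\ \frac{d\hat P_n}{dt}=O(\varepsilon\delta),$$

and similarly for $\bar z_n$. The part of each component that depends on $\phi$ is $O(\varepsilon\delta)$. Thus

$$\|X_{\mathcal Z}\|_4\le C\delta,\qquad\|X_f\|_4\le C\varepsilon .\tag{20}$$

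**Lemma 3.** *There are an integer $K\in[c\Lambda,\Lambda]$ and a real function $\Phi$ such that $\Phi$ and $\dot\Phi$ depend only on the sites $|n|\le2K+3$. Whenever the coordinates of these sites satisfy the bounds defining $\mathcal D_1$,*

$$|\Phi-J|\le C\varepsilon\delta,\qquad|\dot\Phi|\le C\varepsilon\delta^22^{-K}.$$

*Proof.* We describe one step for a Hamiltonian of the form (19), with $\|X_{\mathcal Z}\|_\sigma+\|X_f\|_\sigma\le C\delta$. Now $f$ may have a nonzero mean $\bar f$ in $\phi$. Let $0<\xi\le1/3$.

*Homological equation.* Let $R_\psi$ be the rotation

$$\phi\mapsto\phi+\psi_1,\qquad z_n\mapsto e^{-\mathrm i\psi_2}z_n,\qquad\bar z_n\mapsto e^{\mathrm i\psi_2}\bar z_n .$$

The flow of $H_0$ is $R_{(\Omega_*t,\Omega_0t)}$. Expand $f\circ R_\psi=\sum f_{jl}\,e^{\mathrm i(j\psi_1+l\psi_2)}$. Then

$$S=\sum_{j\ne0,\ l}\frac{f_{jl}}{\mathrm i\Omega_0(j\omega+l)}\qquad\text{solves}\qquad\{S,H_0\}=f-\bar f .$$

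Fix a point of $\mathcal D_{\sigma-\xi}$ and one normalized component of the pullback $R_\psi^*X_f$. As a function of $\psi$, it is bounded by $\|X_f\|_\sigma$ for $|\operatorname{Im}\psi_1|\le c_0\xi$ and real $\psi_2$. Its Fourier coefficients are the corresponding components of $X_{f_{jl}}$. Parseval's identity on $\operatorname{Im}\psi_1=\pm c_0\xi$ and the Cauchy–Schwarz inequality give

$$\|X_S\|_{\sigma-\xi}\le C\|X_f\|_\sigma\Big(\sum_{j\ne0,\ l}\frac{e^{-2|j|c_0\xi}}{(j\omega+l)^2}\Big)^{1/2}\le C\xi^{-\tau}\|X_f\|_\sigma .\tag{21}$$

For the last inequality, note that by (9) the numbers $j\omega+l$ with $0\le j\le n$ are at least $\gamma n^{-\tau}$ apart, and include zero. The sum of $(j\omega+l)^{-2}$ over $1\le j\le n$ and all $l$ is therefore at most $Cn^{2\tau}$. Summation by parts gives (21).

*New remainder.* Composing with the time-one flow of $S$ gives $H_0+(\mathcal Z+\bar f)+f'$, where

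$$f'=\int_0^1\{\mathcal Z+\bar f+t(f-\bar f),S\}\circ e^{tX_S}\,dt .\tag{22}$$

Cauchy's inequality along a line gives $\|[X,X']\|_{\sigma-2\xi}\le2\xi^{-1}\|X\|_{\sigma-\xi}\|X'\|_{\sigma-\xi}$, in any dimension. If $\delta\xi^{-\tau-1}$ is small, then $\|X_S\|_{\sigma-\xi}\le\xi/2$. The flow then maps $\mathcal D_{\sigma-3\xi}$ into $\mathcal D_{\sigma-2\xi}$, and its inverse Jacobian has norm at most $e^{1/2}$. Hence

$$\|X_{f'}\|_{\sigma-3\xi}\le C\delta\xi^{-\tau-1}\|X_f\|_\sigma .\tag{23}$$

*Iteration.* Make one step with $\xi=1/3$. It leaves a remainder of norm at most $C\varepsilon\delta$ on $\mathcal D_3$. Then make $K=\lfloor c\Lambda\rfloor$ steps with $\xi=1/(3K)$, choosing $c$ so that the factor in (23) is at most $1/2$. The accumulated means add only $C\varepsilon$ to $\|X_{\mathcal Z}\|$, so the hypothesis of the step persists.

The final remainder $f_{\rm fin}$ has $\|X_{f_{\rm fin}}\|_2\le C\varepsilon\delta2^{-K}$. The norms of the generating fields sum to at most $C\varepsilon+CK^\tau\delta\varepsilon\le C\varepsilon$. The composed transformation $\mathcal T$ therefore has an inverse from $\mathcal D_1$ into $\mathcal D_2$, which moves $J$ by at most $C\varepsilon\delta$.

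Set $\Phi=J\circ\mathcal T^{-1}$. It is real on real points, as are all the generating functions. Since $J$ commutes with every function independent of $\phi$,

$$\dot\Phi=\{J,f_{\rm fin}\}\circ\mathcal T^{-1}.$$

This proves both estimates on $\mathcal D_1$.

*Locality.* Suppose that $f$ and the accumulated means depend only on $|n|\le i$. Then so does $S$, and its flow moves only the sites $|n|\le i+1$. The original $\mathcal Z$ couples nearest neighbors, so (22) depends only on $|n|\le i+2$. After $K+1$ steps, $\Phi$ and $\dot\Phi$ depend only on $|n|\le2K+3$. The remaining coordinates can be set to zero when these functions are evaluated, so no bound on them is needed. ∎

### A.5 Proof of Theorem 2

Put $\ell=3K$. Let $Y$ be the maximum of $\rho_0^2$, of the $w_n$ with $0<|n|\le\ell$, and of the $P_n^2$ with $-\ell\le n<\ell$. If $N\le2\ell+1$, include instead all cages other than $0$ and all heavy particles.

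Each $w_n$ is bounded below by $c\min\{1,\rho_n^2+|z_n|^2\}$. So there is $c_1\in(0,1)$ such that, for large $A$, Lemma 3 applies throughout the set

$$Y\le c_1\delta^2,\qquad|J|\le2\alpha\delta^2 .\tag{24}$$

Here $\alpha\le1/2$ is a small constant chosen below. Define

$$\mathcal B=\{I_0\ge I_*\},\qquad\mathcal B_0=\{0\le J\le\alpha\delta^2,\ Y\le c_1\delta^2/2\},$$

and let $\mathcal L$ be the part of (24) where $Y\ge c_1\delta^2/2$.

*Static estimates.* Integrating over $0\le J\le\theta$ and $|\rho_0|\le\sqrt\theta$ gives

$$\mu(\mathcal B)\ge c\,\theta^{3/2}Z^{-1}e^{-\beta\mathcal G(I_*)}.\tag{25}$$

The same argument at zero action gives $Z\ge c\theta^{3/2}e^{-\beta\mathcal G(0)}$. Since $V\ge0$ and $p\ge\theta$, we also have, for bounded $x$,

$$\iint_{\mathcal H\ge x}e^{-\beta\mathcal H}\le e^{-(\beta-1)x}\iint e^{-\mathcal H}\le C\theta^{-2}e^{-\beta x}.\tag{26}$$

For $|x|\le1$ it follows that

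$$\mu\big(\mathcal H(I_0,r_0)\ge\mathcal G(I_*)+x\big)\le C\theta^{-4}e^{-\beta x}\mu(\mathcal B),\qquad\mu(w_n\ge x)\le C\theta^{-4}e^{-\beta x}.$$

In addition, $\mu(P_n^2\ge x)\le2e^{-\beta x/2}$.

On $\mathcal B$, monotonicity in $I$ and (5) show that $\mathcal H-\mathcal G(I_*)$ is at least $c\min(\rho_0^2,1)$, and also at least $c\min(J,\bar I)$. On the set (24) it is at least $c\rho_0^2-C\alpha\delta^2$. Now use independence and a union bound over the entries of $Y$. For $\alpha$ small enough, and then fixed, we obtain

$$\frac{\mu(\mathcal B\setminus\mathcal B_0)+\mu(\mathcal L)}{\mu(\mathcal B)}\le C\ell\,\theta^{-8}e^{-c\beta\delta^2}\le e^{-c\Lambda}.\tag{27}$$

The last step uses $\beta\delta^2\ge\max\{\Lambda,\theta^{-1/(2\tau+3)}\}$, which follows from the definition of $\delta$.

*Exit through the action.* Start in $\mathcal B_0$, and let $t\le\varepsilon^{-1}2^{K/2}$. As long as (24) holds, Lemma 3 gives

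$$|J(t)-J(0)|\le C\varepsilon\delta+C\delta^22^{-K/2}.$$

This is less than $\alpha\delta^2$ if $A$ is large and $\delta_0$ is small. The orbit can therefore leave (24) only through $Y=c_1\delta^2$.

*Exit through the surroundings.* Such an exit before time $t$ requires

$$\int_0^t|\dot Y|\,\mathbf 1_{\mathcal L}\,dt'\ge c_1\delta^2/2 .$$

On $\mathcal L$, equations (1) give $|\dot Y|\le C\varepsilon(1+|P_\ell|+|P_{-\ell-1}|)$. These two momenta are independent of $\mathcal L$, or bounded on it if the ring is short. By the invariance of $\mu$ and Markov's inequality, the initial data that exit in this way have measure at most $C\varepsilon t\,\delta^{-2}\mu(\mathcal L)$.

Divide by $\mu(\mathcal B)$ and use (27). The conditional probability that (24) fails at some time up to $t$ is at most

$$(1+C\varepsilon t\,\Lambda^{2\tau+2})\,e^{-c\Lambda}.$$

Taking $t=\varepsilon^{-1}e^{c'\Lambda}$ with $c'$ small, and renaming the constants, proves the theorem. ∎
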